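# Exact rate equation beyond mean field for k-body annihilation of hard-core particles on a line

Claude

*Autonomous unpublished manuscript*

**PACS:** 05.40.Fb, 05.70.Ln, 82.20.Mj

## ABSTRACT

We prove a low-density rate equation for hard-core particles that diffuse on a line and annihilate in groups of $k\ge4$ neighbors with probability $0<q\le1$. It consists of virial terms, given by few-particle problems, and a fluctuation term of order $\rho^{3(k-1)/2}$ with an explicit coefficient. It determines the density through order $t^{-1/2}$, with an error smaller by a power of $t$. The fluctuation contribution to the density is independent of $q$ and of the initial density. For $k=4$ the effective reaction rate is not monotone in time.

&nbsp;

The kinetics of the diffusion-limited reaction

$$kA\to{\rm inert}\tag1$$

is expected to be of mean-field type above the dimension $2/(k-1)$ [1,2]. On a line this means $k\ge4$. For hard-core particles with unit hopping rate, Privman and Grynberg [3] derived the fast-diffusion approximation

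$$d\rho/dt=-qk(2-\rho)\rho^k .\tag2$$

They argued that at late times it holds with an extra factor $R<1$, which they fitted to simulations. They also expected the effective rate

$$R_{\rm eff}(t)=\frac{|d\rho/dt|}{qk(2-\rho)\rho^k}\tag3$$

to decrease monotonically to $R$.

The closest rigorous results concern the leading term in high dimensions. They are due to van den Berg and Kesten [4] for pair reactions, and to Stephenson [5] for $k$-particle thresholds in $d\ge2k+4$. Corrections have been studied by field theory, without a hard core [2,6,7]. In particular, Hofmann [7] predicted a first correction on the line of order $t^{-1/2}$ for $k=4,5$, and of order $t^{-2/(k-1)}$ for larger $k$. Here we obtain, with proof, every term down to $t^{-1/2}$ for the model of [3], for all $k\ge4$ and all $q$.

The rules are those of [3]. Each particle on $\mathbb Z$ attempts to hop at rate $1/2$ in each direction, and succeeds if the target is empty. After any attempt, if the next $k-1$ sites in that direction are occupied, these $k$ particles annihilate with probability $q$. Initially the sites are occupied independently with probability $\rho_0$.

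Let $\eta_t(x)$ be the occupation numbers and $\rho(t)$ their mean. Let $\ell_x(\eta)$ be the rate of annihilations that empty a block containing $x$, the block being taken after the hop. Then $-\rho'=E\ell_0$. Writing $E^{B}$ for the process started with particles on the finite set $B$ only, define

$$a_j=\lim_{T\to\infty}\sum_{|B|=k+j}\ \sum_{B'\subset B}(-1)^{|B\setminus B'|}E^{B'}\ell_0(\eta_T).\tag4$$

Let $\gamma$ be the probability that $k$ nonreacting hard-core particles, on leaving a block of $k$ adjacent sites, never form a block again. Put

$$\nu=\frac1{k-1},\qquad J=\Big\lfloor\frac{k-3}2\Big\rfloor,\qquad G=\frac{\Gamma(2+\nu)}{\Gamma(5/2+\nu)} .$$

**Theorem.** *Fix $k\ge4$, $0<q\le1$ and $0<\rho_0\le1$. The limits (4) exist for $0\le j\le J$. Moreover $\gamma>0$ and*

$$a_0=2qkR,\qquad 1/R=1-q+2q/\gamma .\tag5$$

*Put $F(\rho)=\sum_{j=0}^Ja_j\rho^{k+j}$ and $\mu(t)=[(k-1)a_0t]^{-\nu}$. For some $\delta>0$, as $t\to\infty$,*

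$$-\frac{d\rho}{dt}=F(\rho)-b\,\rho^{3(k-1)/2}+O\big(\rho^{3(k-1)/2+\delta}\big),\qquad b=\frac{kG}4\,[(k-1)a_0]^{3/2},\tag6$$

$$\rho(t)=\mu+\sum_{j=1}^Jc_j\mu^{j+1}+\frac{k(k-1)G}{2(k+1)\sqrt t}+O(t^{-1/2-\delta}).\tag7$$

*The $c_j$ are the coefficients of the formal power series solution of $-\rho'=F(\rho)$; thus $c_1=-a_1/[(k-2)a_0]$. The pair correlation $w_t(y)=E[\eta_t(0)\eta_t(y)]/\rho^2-1$ satisfies, uniformly in $y\ge1$,*

$$w_t(y)=-\frac1{\mu\sqrt{4\pi t}}\left[\int_0^1\frac{z^{1+\nu}}{\sqrt{1-z}}\,e^{-y^2/[4t(1-z)]}\,dz+O(t^{-\delta})\right].\tag8$$

The proof has three stages. Lemmas 1–3 express the annihilation rate through correlations at a slightly earlier time. Lemmas 4–6 show that the coarse-grained density is close to $\mu(t)$ with very high probability. Lemma 7 then closes the hierarchy of correlations at the level of pairs. Looking back over a short time follows [4], and controlling centered correlations follows the $v$-function method [8]. Constants $C,c$ may depend on $k,q,\rho_0$, and on the sizes of sets and orders of moments involved.

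We construct the process by stirring [9]. Each bond exchanges its contents at rate $1/2$. We call the resulting paths *strands*. Any $n$ strands move, forward or backward in time, as $n$ particles of the symmetric exclusion process.

Each exchange is *reactive* with probability $q$: if it moves a particle to an empty site and the next $k-1$ sites are occupied, these $k$ particles are removed. Each block of $k$ sites also has reactive events at rate $q$, which empty it if it is full. This reproduces the rules.

A reactive event depends on a *window* of at most $2k$ sites, and removes nothing unless the window holds at least $k$ particles. The rate $\ell_x$ depends only on the sites $x+I$, where $I=[-k,k]$. In time $s$, influence travels no farther than $Cs$, except with probability $O(e^{-s})$.

Write $\eta^A=\prod_{x\in A}\eta(x)$ and $m_t(A)=E\eta_t^A$. Let $P_u$ be the exclusion semigroup on finite sets and $p_u$ the one-particle kernel. By duality, $P_u\eta^A$ is the mean of $\eta^A$ after time $u$ of pure exclusion started from $\eta$. Put $\chi_u(x)=(1+u)^{-1/2}e^{-c|x|/\sqrt{1+u}}$, where $c$ may decrease from line to line. We use two known facts.

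Firstly, for $n$-point sets listed in increasing order,

$$P_u(A,B)\le C\prod_i\chi_u(x_i-y_i),\qquad P_u(A,B)\ge cu^{-n/2}\ \text{ if }u\ge1,\ \max_i|x_i-y_i|\le\sqrt u.\tag9$$

These are Delmotte's bounds for graphs with volume doubling and a Poincaré inequality [10]; see also [11]. They apply because subtracting $i$ from the $i$th coordinate identifies the state space with $\mathbb Z^n$ modulo permutations, which inherits both properties from $\mathbb Z^n$.

Secondly, pure exclusion from a deterministic state is strongly Rayleigh [12]. Its occupation numbers are therefore negatively associated, so that

$$P_u\eta^A\le\prod_{x\in A}P_u\eta(x).\tag{10}$$

Also, the number of particles in any $n$ sites is distributed as a sum of $n$ independent Bernoulli variables [13].

Throughout, $M$ denotes a small density, and

$$T=M^{-9/4},\qquad \mathcal E=M^{(2k-5)/4}.$$

A law is *$M$-bounded* if $m(A)\le\Lambda M^{|A|}$ for all nonempty $A$ up to a fixed size, as large as the argument requires. Here $\Lambda=O(1)$ unless it is displayed. For such a law and $\varphi\ge0$, expanding the $p$th power gives

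$$\Big\|\sum_x\varphi(x)\eta(x)\Big\|_p\le C(M\|\varphi\|_1+\|\varphi\|_\infty).\tag{11}$$

The reacting configuration is contained in the freely stirred one. Hence, if $P_v\eta_0\le KM$ everywhere, then (10) and the Chernoff bound give, for $s\ge v$,

$$\eta_s\text{ has an $M$-bounded law},\qquad {\rm Prob}\big(P_T\eta_s(x)>3KM\big)\le e^{-cM\sqrt T}.\tag{12}$$

**Lemma 1.** *For deterministic $\eta$, real $z$ and $u\ge1$,*

$$|P_u(\eta-z)^A|\le\Sigma^{|A|},\qquad \Sigma^2=\sum_{x\in A}\Big[(P_u\eta(x)-z)^2+Cu^{-1/2}(\chi_u*\eta)(x)\Big].$$

*Proof.* Put $U_u=P_u\eta$, and let ${\rm cov}_u(x,y)\le0$ be the covariances under pure exclusion. Let $\beta_i$ be the Bernoulli parameters of the number of particles in $A$. The product $(\eta-z)^A$ depends only on that number, so its mean is $\prod_i(\beta_i-z)$. Matching the mean and variance of the number gives

$$\sum_i(\beta_i-z)^2=\sum_{x\in A}(U_u(x)-z)^2+\sum_{x\ne y\in A}|{\rm cov}_u(x,y)|.$$

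It remains to bound the covariances. Their equation of motion gives, for $x<y$,

$$|{\rm cov}_u(x,y)|=(P_{u/2}|{\rm cov}_{u/2}|)(x,y)+\frac12\int_{u/2}^u\sum_{x'}P_{u-s}(\{x,y\},\{x',x'+1\})\,(\nabla U_s(x'))^2ds .$$

Particle conservation gives $\sum_{y'\ne x'}|{\rm cov}_{u/2}(x',y')|\le U_{u/2}(x')$. Also $(\nabla U_s)^2\le Cu^{-1}\chi_u*\eta$ for $u/2\le s\le u$. By (9), both terms are at most $Cu^{-1/2}(\chi_u*\eta)(x)$. ∎

We now set up a Mayer expansion of the annihilation rate. Fix a final time, call time measured backward from it the *lag*, and label strands by their final positions. Let $f_T(S)$ be the final value of $\ell_0$ when exactly the strands of $S$ are occupied at lag $T$. Put

$$\hat f_T(B)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}f_T(B').$$

The expression under the limit in (4) equals $\sum_{|B|=k+j}E\hat f_T(B)$.

An *encounter* of $S$ is a reactive event whose window contains at least $k$ strands of $S$. The *cluster* $\mathcal C(S)$ is empty if $|S\cap I|<k$. Otherwise it starts as $S\cap I$ and grows with the lag: at each encounter whose window meets the current cluster, we add all strands of $S$ in that window.

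For $S'\subset S$ we have $f_T(S')=f_T(S'\cap\mathcal C(S))$. Indeed, follow both systems forward in time. An event meeting the current cluster is either not an encounter, and removes nothing, or has all its $S$-strands in the cluster, and acts identically in both.

Consequently $\hat f_T(B)=0$ unless $B$ is *connected*, meaning $\mathcal C(B)=B\neq\emptyset$. Moreover $f_T(S)=\sum_{B\subset S}\hat f_T(B)$.

**Lemma 2.** *Let $0\le j\le J$.*

*(a) The mean number of connected sets of size $k+j$ is at most $C$, however far back the clusters are grown.*

*(b) The mean number of those having an encounter at lag greater than $v\ge1$ is at most $Cv^{-(k-j-3)/2}$.*

*(c) For clusters grown to lag $2T$, the mean number of connected sets of size $n>k+J$ is at most $CM^{k-n}\mathcal E$.*

*Proof.* A connected set is built from a subset of $I$ by successive encounters. A step using $m$ old strands adds at least $k-m$ new ones, with boundedly many choices. By (9) and the Markov property, the mean number of such steps at a lag $s$ beyond the previous step has density at most $C(1+s)^{-(m-1)/2}$.

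In (a) there are at most $j$ steps. Each has $m\ge k-j\ge4$, so the density is integrable.

In (b), either the last step has lag greater than $v$, or we append one step with $k$ old strands that does. One of at most $j+1$ waiting times then exceeds $v/(j+1)$, which gives the bound.

For (c), give each strand weight $M$. A step has total weight at most $C\Xi_m$, where

$$\Xi_m=M^{k-m}\int_0^{2T}(1+s)^{-(m-1)/2}ds,\qquad 1\le m\le k.$$

Steps with more than $k$ old strands have bounded weight. We have

$$\Xi_1+\Xi_2\le C\mathcal E,\qquad \sum_{m<k}\Xi_m\le C(\mathcal E+M\log T),\qquad \Xi_k\le C.\tag{13}$$

Constructions containing a step with $m\le2$ therefore have weight at most $CM^k\mathcal E$. The others have weight at most $CM^{k+J+1}(\log T)^C$, and $M^{J+1}\le M^{1/4}\mathcal E$. ∎

If $B$ has no encounter at lags between $v$ and $v'$, then $\hat f_v(B)=\hat f_{v'}(B)$. Thus (b) proves that the limits (4) exist. Since $M^jT^{-(k-j-3)/2}\le\mathcal E$, it also gives

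$$\sum_{|B|\le k+J}E\hat f_T(B)\,z^{|B|}=F(z)+O(M^k\mathcal E),\qquad 0\le z\le CM.\tag{14}$$

We can now prove (5). The gaps between $k$ particles form a transient chain by (9), so $\gamma>0$. For $|B|=k$, $\hat f_T(B)$ is $\ell_0(B)$ times the indicator that the strands survive.

Let $\theta_0$ be the probability of survival at all lags for a block. Let $\theta_1$ be the same probability for a configuration one hop away from a block. Then $a_0=qk(\theta_0+\theta_1)$. Going backward, a block is killed at rate $q$ and is left at rate 1, by a hop that is reactive with probability $q$. Hence

$$\theta_0=\frac{1-q}{1+q}\,\theta_1,\qquad\theta_1=\gamma+(1-\gamma)\theta_0,$$

and solving gives (5).

In the next lemma, $B^*$ denotes the positions of the strands $B$ at lag $T$.

**Lemma 3.** *Let the law at time 0 be $M$-bounded with constant $\Lambda$. For $A$ disjoint from $I$, write*

$$E[\ell_0(\eta_{2T})\,\eta_{2T}^A]=\sum_{B\cap A=\emptyset,\ |B|\le k+J}E\big[\hat f_T(B)\,(P_Tm_0)(A^*\cup B^*)\big]+{\rm err}(A).$$

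*Then $|{\rm err}(\emptyset)|\le C\Lambda M^k\mathcal E$. If $\psi\ge0$, $\|\psi\|_1\le C$ and $\|\psi\|_\infty\le h\le CM$, then for $n\ge1$*

$$\sum_{|A|=n}\psi^A\,|{\rm err}(A)|\le C\Lambda M^{k+n}(\mathcal E+h\log T).$$

*Proof.* Let $S$ be the set of strands occupied at time 0. Given the exchanges and reactive events, a set $B$ lies in $S$ with probability at most $\Lambda M^{|B|}$. We suppress the factor $\Lambda$.

For $B$ of bounded size, $\sum_A\psi^AM^{|A\cup B|}\le CM^{|B|+n}$. The terms with $A\cap B\ne\emptyset$ contribute at most $CM^{|B|+n-1}\sum_{y\in B\setminus I}\psi(y)$. We make four replacements.

First, replace $\eta^A_{2T}$ by the indicator of $A\subset S$. An error requires a $k$-set $B_0\subset S\cap I$ and an annihilated $k$-set $B_1\subset S$ meeting $A$. Each strand passes through $O(T)$ windows on average, so disjoint $B_0,B_1$ contribute $O(TM^{2k+n-1})$. Overlapping ones share $m<k$ strands, because $A\cap I=\emptyset$. They contribute $O(M^{k+n-1}h\sum_{m<k}\Xi_m)$. Both amounts are allowed, by (13).

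Second, truncate $f_{2T}(S)=\sum_{B\subset S}\hat f_{2T}(B)$ to $|B|\le k+J$. This is exact unless $|\mathcal C(S)|>k+J$. In that case, any smaller connected $B\subset S$ can be enlarged: at the first point where the growth of $\mathcal C(B)$ and $\mathcal C(S)$ differs, add the strands of $S$ in that window, or in $I$. The result is connected. Repeating, we place $B$ inside a connected subset of $S$ whose size lies in $(k+J,\,3k+J+1]$. The truncation error is therefore at most $C$ times the number of such subsets, and Lemma 2(c) applies.

Third, discard the sets $B$ that meet $A$. They have at least $k+1$ elements, so the cost is $O(hM^{k+n})$ by Lemma 2(a).

Fourth, replace $\hat f_{2T}$ by $\hat f_T$. The cost is $O(M^{k+n}\mathcal E)$ by Lemma 2(b).

Finally, average over the initial state and the exchanges at lags beyond $T$. The indicator of $A\cup B\subset S$ becomes $(P_Tm_0)(A^*\cup B^*)$. ∎

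Keeping only $|B|=k$ gives the simpler form

$$E\ell_0(\eta_{2T})=\sum_{|B|=k}\kappa(B)\,P_Tm_0(B)+O(\Lambda M^{k+3/4}).\tag{15}$$

Here $\kappa\ge0$, $\sum_B\kappa(B)=a_0+O(T^{-1/2})$, and $\sum_B\kappa(B)\max_{y\in B}|y|\le C\sqrt T$.

We turn to the second stage, starting from crude bounds.

**Lemma 4.** *For large $t$, $c/t\le\rho(t)\le Ct^{-1/(k+1)}$.*

*Proof.* Cut the line into intervals of length $d=\lceil2k/\rho(t)\rceil$, and group the particles in each into disjoint $k$-sets. There are at least $\rho/(2k)$ groups per site on average. By (9), the strands of a group form a block after time $d^2$ with probability at least $cd^{1-k}$. With probability at least $c$, the block then has a reactive event within unit time, before being disturbed. At least one member has been removed by then. Hence

$$\rho(t+d^2+1)\le\rho(t)-c\rho(t)^k .$$

The density is thus halved within time $C\rho^{-k-1}$, which proves the upper bound.

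Modulo $k$, the number of particles in $[1,n]$ equals its initial value plus two boundary terms. These record hops across, and annihilations straddling, the two end bonds. Take $n=\lceil Ct\rceil$. Up to probability $O(e^{-t})$, each term depends only on the randomness within $n/3$ of its end.

To this accuracy, the residue for $[1,n+1]$ has the law of the residue for $[1,n]$ plus an independent Bernoulli variable of mean $\rho_0$. Therefore $(n+1)\rho\ge\rho_0(1-n\rho)-O(e^{-t})$, which proves the lower bound. ∎

To take suprema over sites we temporarily use a ring. By the bound on the speed of influence, the preceding estimates hold there for the times considered.

**Lemma 5.** *Fix $K$, and take a ring of $L$ sites with $M^{-k}\le L\le M^{-K}$. Suppose $P_T\eta_{-T}\le KM$. Put $U_s=P_T\eta_s$, and let $V$ solve the lattice equation*

$$\partial_sV=\tfrac12\Delta V-a_0V^k,\qquad V_0=U_0.\tag{16}$$

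*For each $s_1\le KM^{1-k}$, we have $\|U_{s_1}-V_{s_1}\|_\infty\le M^{21/20}$, except with probability $O(M^N)$ for every $N$.*

*Proof.* By (12), the laws at times $s\ge0$ are $M$-bounded. Also $U_s\le3KM$ outside events of negligible probability. With $\varphi_s=p_{s_1-s+T}(x-\cdot)$, Dynkin's formula gives

$$U_{s_1}(x)=P_{s_1}U_0(x)-\int_0^{s_1}\sum_y\varphi_s(y)\ell_y(\eta_s)\,ds+\mathcal M,$$

where $\mathcal M$ is the terminal value of a martingale.

Let $X_i$ be the part of the integral over $[iT,(i+1)T]$, and let $h_i$ be the largest value of $\varphi$ there. Then $h_i\le CT^{-1/2}$ and $\sum h_i^2\le CT^{-1}\log T$. We claim that

$$\|X_i\|_p\le C(TM^k+h_i).\tag{17}$$

Expand $X_i^p$, order the times backward, and bound each factor $\ell_y$ by a sum over $k$-sets of strands occupied at time $iT$. A set disjoint from the preceding ones contributes $CTM^k$. A set sharing $m$ strands with them contributes $Ch_i\Xi_m\le Ch_i$. This proves (17).

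The jumps of the martingale are $O(T^{-1/2})$. Its predictable quadratic variation is at most

$$C\int_0^{s_1}\sum_y(\nabla\varphi_s(y))^2\,[\eta_s(y)+\eta_s(y+1)]\,ds+C\sum_ih_iX_i .$$

By (11) and (17), this has norm $O(MT^{-1/2})$. The Burkholder–Rosenthal inequality gives $\|\mathcal M\|_p\le CM^{17/16}$.

Put $\Phi_y(\eta)=\sum_B\kappa(B)P_T\eta^{y+B}$. For $i\ge3$, define $\tilde X_i$ like $X_i$, with $\Phi_y(\eta_{s-2T})$ in place of $\ell_y(\eta_s)$. By (10), $\|\tilde X_i\|_p\le CTM^k$. By (12) and (15), the mean of $X_i-\tilde X_i$ given the history up to $(i-3)T$ is $O(TM^{k+3/4})$.

After subtracting these means, each residue class of $i$ modulo 4 forms a sequence of martingale differences. By Burkholder's inequality and (17), their sum has norm

$$O\big(M^k\sqrt{Ts_1}+T^{-1/2}\log T\big)=O(M^{17/16}).$$

The first three $X_i$ are also this small. Hence, up to $O(M^{17/16})$ in $L^p$,

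$$U_{s_1}=P_{s_1}U_0-\int_{3T}^{s_1}P_{s_1-s+T}\,\Phi(\eta_{s-2T})\,ds.\tag{18}$$

The Duhamel form of (16) gives $|V_{s-2T}(y')-V_s(y)|\le CM(|y-y'|+\sqrt T)/\sqrt s$ for $3T\le s\le s_1$. Expand $\eta^{y+B}$ about $z=V_s(y)$ and apply Lemma 1. This yields

$$|\Phi_y(\eta_{s-2T})-a_0V_s(y)^k|\le CM^{k-1}\Big(\|U_{s-2T}-V_{s-2T}\|_\infty+M\sqrt{T/s}+M^{17/16}\Big).$$

Removing the extra smoothing time $T$ in (18), and restoring the first $3T$ of the integral, costs $O(TM^k\log T)$.

Subtract the Duhamel form of (16) from (18). Since $M^{k-1}s_1\le K$, Gronwall's inequality bounds the $L^p$ norm of $\|U_{s_1}-V_{s_1}\|_\infty$ by $CL^{1/p}M^{17/16}$. Markov's inequality with large $p$ completes the proof. ∎

We say that an event has *overwhelming probability* if it fails with probability $O(t^{-N})$ for every $N$. Write $T(t)=\mu(t)^{-9/4}$, which is $O(t^{3/4})$.

**Lemma 6.** *There is $\delta_0>0$ such that, for $T(t)\le u\le t$, with overwhelming probability*

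$$|P_u\eta_t(0)-\mu(t)|\le t^{-\delta_0}\mu(t).$$

*Proof.* Use a ring of $\lceil t^3\rceil$ sites, which changes local probabilities by $O(e^{-t})$. Inequalities between random profiles below hold at all sites with overwhelming probability. The exponent $\delta>0$ may decrease from line to line.

For $s\asymp t^{1/10}$, the bound on the speed of influence and Hoeffding's inequality for blocks of length $Cs$ give

$$|P_u\eta_s-\rho(s)|\le s^{-2/5},\qquad s^4\le u\le2t.\tag{19}$$

*Upper bound.* Put $M_0=Cs^{-1/(k+1)}$. By Lemma 4, (19) and (12), the profile smoothed over time $M_0^{-9/4}$ is at most $M_0$ at each time after $s+s^4$. Define $\tau_0=O(t^{1/10})$ by $\mu(\tau_0)=M_0$. Use a shifted time $\tau$ that equals $\tau_0$ at real time $t^{1/2}$.

Apply Lemma 5 successively on the intervals $[2^j\tau_0,2^{j+1}\tau_0]$, with $M_j=\mu(2^j\tau_0)$. Each application supplies the hypothesis of the next, since further smoothing preserves bounds. For $e\ge0$, the function $(1+e)\mu(\tau)$ is a supersolution of (16). The relative excess over $\mu(\tau)$ therefore grows by at most $CM_j^{1/20}$ on the $j$th interval.

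These amounts sum to $O(t^{-\delta})$, and $\tau/t=1+O(t^{-1/2})$ at the final time. This proves the upper bound at every large time.

*Lower bound on the mean.* Let $T=T(s)$, with $s$ any large time. Use (10), apply the upper bound to all factors but one, and absorb the exceptional probability using $\rho\ge c/s$. We get

$$m_{s-2T}(A)\le[(1+s^{-\delta})\mu(s)]^{|A|-1}\rho(s-3T).$$

Then (15), with $\Lambda=C\rho(s-3T)/\mu(s)$, gives

$$-\rho'(s)\le(1+Cs^{-\delta})\,\frac\nu s\,\rho(s-3T).$$

For $d_i=\rho(s-3iT)$ and bounded $i$, this implies $d_i\le d_0+Cs^{-1/4}d_{i+1}$. Iterate eight times, and use $d_i\le1$ and $d_0\ge c/s$. The result is $d_1\le(1+Cs^{-1/4})d_0$. Hence $(\log\rho)'\ge-\nu/s-Cs^{-1-\delta}$, and so $\rho(s)\ge c\mu(s)$.

*Lower bound on the profile.* Take dyadic times $s_j$ running from $s_0\asymp t^{1/10}$ to $t$. Put $Y_j=P_{T(s_j)}\eta_{s_j}/\mu(s_j)$, and apply Lemma 5 on each $[s_j,s_{j+1}]$. By the upper bound, $a_0V^{k-1}\le(1+Cs_j^{-\delta})\nu/s$ at real time $s$ in this interval. Comparison with the linear equation gives

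$$Y_{j+1}\ge P_{v_j}Y_j-Cs_j^{-\delta},\qquad v_j=s_j+T(s_{j+1})-T(s_j).$$

Iterating, and using (19) with $\rho(s_0)\ge c\mu(s_0)$, gives $Y_j\ge c$ once $s_j\ge t^{1/2}$.

From then on, compare with spatially constant solutions of (16). A bound $Y_j\ge y$, with $c\le y\le1$, gives $Y_{j+1}\ge y'$, where

$$(y')^{1-k}-1\le\tfrac12(y^{1-k}-1)+Cs_j^{-\delta}.$$

About $\frac12\log_2t$ steps remain, so the final lower bound is $1-O(t^{-\delta})$. ∎

We now return to $\mathbb Z$. By Lemma 6 and (10), the law at time $t$ is $\mu(t)$-bounded. Combining Lemmas 1 and 6 with (15), and decreasing $\delta_0$ if necessary, we obtain

$$\rho=\mu\,[1+O(t^{-\delta_0})],\qquad|\rho'|=a_0\mu^k\,[1+O(t^{-\delta_0})].\tag{20}$$

For the third stage, fix a large $t$. Put $M=\mu(t)$, $\sigma=\min(\delta_0,\nu/8)$, $T'=t^{1-\sigma}$, and

$$\epsilon=M^{(k-3)/2}\asymp\frac1{M\sqrt t},\qquad\alpha=\sup_{t/2\le s\le t}\|w_s\|_\infty,\qquad\zeta=t^{-\sigma/2}(\alpha+\epsilon).$$

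Then $T/t\le C\mathcal E\le C\zeta$ and $\alpha\sqrt{T/T'}\le C\zeta$.

Let $g_s(A)=m_s(A)/\rho(s)^{|A|}$, and let $\mathcal L$ be the generator of $P_u$. Then

$$\partial_sg_s=\mathcal Lg_s+Q_s,\qquad Q_s(A)=|A|\,\frac{|\rho'|}\rho\,g_s(A)-\rho^{-|A|}\lambda_s(A).\tag{21}$$

Here $\lambda_s(A)$ is the mean rate of annihilations that remove a particle from $A$, with all of $A$ occupied just after the hop. A point $x\in A$ that is alone in $x+I$ contributes $E[\ell_x\eta^{A\setminus x}]$ to $\lambda_s(A)$. If $x+I$ contains $i\ge2$ points of $A$, the contribution of $x$ is $O(M^{k+|A|-i})$.

For pairs, the separation $y\ge1$ has the kernel

$$P_u(y,y')=p_{2u}(y-y')+p_{2u}(y+y'-1).$$

Also $|Q_s(y)|\le C(M^{k-1}+M^{k-2}\mathbf 1_{y\le k})$. By (13), therefore,

$$\int_0^{2T}\|P_uQ_{t-u}\|_\infty\,du\le C\mathcal E\qquad\text{for pairs}.\tag{22}$$

**Lemma 7.** *There is a function $\tilde w$ with $|\tilde w(y+1)-\tilde w(y)|\le C\alpha/\sqrt{T'}$ such that $\|w_t-\tilde w\|_\infty\le C\zeta$ and, uniformly over sets of bounded size,*

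$$P_Tg_{t-2T}(A)=1+\sum_{\{x,y\}\subset A}\tilde w(|x-y|)+O(\zeta).$$

*Proof.* Let $\Omega_n(s)=\sup_{|A|\le n}|P_Tg_s(A)-1|$, and put $n'=n+k+J$. For $|A|=n$ and $u\ge T$, (9) gives $P_u(A,A')\le C\psi^{A'}$, where $\psi=\sum_{x\in A}\chi_u(\cdot-x)$.

Apply Lemma 3 with $h=Cu^{-1/2}$, together with (14), to $|\rho'|$ and to the isolated points in $\lambda_s$. Each of the two terms of $P_uQ_s(A)$ has leading part $nF(\rho)/\rho$, and these cancel. The probability that $i$ points lie within a bounded distance of each other is $O(u^{-(i-1)/2})$. Since $u^{-1/2}\le M$, the nonisolated points contribute $O(M^{k-2}u^{-1/2})$. Thus

$$|P_uQ_s(A)|\le\frac Ct\big[\Omega_{n'}(s)+\Omega_{n'}(s-2T)+\mathcal E\big]+CM^{k-2}u^{-1/2}.$$

Integrate (21) from $s_1$ to $s$, where $T'/2\le s-s_1\le T'$. With $u=s-s_1+T$,

$$P_Tg_s=P_ug_{s_1}+O\Big(t^{-\sigma}\sup_{[s_1-2T,\,s]}\Omega_{n'}+t^{-\sigma/2}\epsilon\Big).\tag{23}$$

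Expand $\eta_{s_1}^A$ in products of $\eta_{s_1}-\rho(s_1)$. The linear terms have mean zero, and the quadratic terms give $w_{s_1}$. For the others use Lemma 1, with $z=\rho(s_1)$.

By Lemma 6, $\Sigma\le Ct^{-\sigma}M$ with overwhelming probability. A direct variance calculation gives

$$E\Sigma^2\le C(M^2\alpha+Mu^{-1/2})\le CM^2(\alpha+t^{\sigma/2}\epsilon).$$

Hence $E\Sigma^i\le CM^i\zeta$ for $i\ge3$, and

$$P_ug_{s_1}(A)=1+\sum_{\{x,y\}\subset A}P_uw_{s_1}(|x-y|)+O(\zeta).\tag{24}$$

Equations (23) and (24) give

$$\Omega_n(s)\le C(\alpha+\epsilon)+Ct^{-\sigma}\sup_{[s-2T',\,s]}\Omega_{n'}.$$

Iterate this $\lceil1/\sigma\rceil$ times, and finish with $\Omega\le C$, which holds by $M$-boundedness. Since $1/t\le C\epsilon$, we get $\Omega_n\le C(\alpha+\epsilon)$ on $[3t/4,t]$, for each $n$. The error in (23) is therefore $O(\zeta)$.

Take $s=t-2T$, $s_1=t-T'$ and $\tilde w=P_{T'-T}w_{t-T'}$. The Lipschitz bound follows from the explicit pair kernel. Finally, by (22),

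$$w_t=P_T(P_Tw_{t-2T})+O(\mathcal E)=P_T\tilde w+O(\zeta)=\tilde w+O(\zeta).\qquad∎$$

We can now complete the proof of the theorem. Insert Lemma 7 into Lemma 3. Pair terms with $|B|>k$ carry an extra factor $M$ and fall within the error. For $|B|=k$, the strands move a mean distance $O(\sqrt T)$, which changes $\tilde w$ by $O(\zeta)$. With $A=\emptyset$ we obtain

$$|\rho'|=F(\rho)+\binom k2a_0\rho^k\,w_t(1)+O(M^k\zeta).\tag{25}$$

With $A=\{y\}$ and $|y|>k$ we obtain

$$E[\ell_0\eta(y)]=\rho|\rho'|+ka_0\rho^{k+1}w_t(|y|),$$

up to an error whose $\psi$-weighted sum is $O(M^{k+1}(\zeta+h\log T))$. By (20) and (21), for $y>k$ the leading part of $Q_t(y)$ is therefore

$$2(1-k)a_0\mu^{k-1}w_t(y)=-\frac2t\,w_t(y).$$

For $y\le k$, there are $k-y$ blocks containing both $0$ and $y$. Each is emptied at mean rate $|\rho'|/k$. All other contributions require $k+1$ particles, so

$$Q_t(y)=-\frac{(k-y)|\rho'|}{k\rho^2}+O(M^{k-1}).$$

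The sum over $y\le k$ is $-[1+O(t^{-\delta_0})]/(2t\mu)$.

For $y'\le k$, the local limit theorem gives $P_u(y,y')=(\pi u)^{-1/2}e^{-y^2/4u}+O(1/u)$. Combining these estimates, for $u\ge T$,

$$P_u\Big(Q_t+\frac{2w_t}t\Big)(y)=-\frac{e^{-y^2/4u}}{2t\mu\sqrt{\pi u}}+O\Big(t^{-1-\sigma/2}\Big[\alpha+\epsilon+\frac1{\mu\sqrt u}\Big]\Big).\tag{26}$$

Now fix a large $t_0$. Equation (21) gives

$$w_t=(t_0/t)^2P_{t-t_0}w_{t_0}+\int_{t_0}^t(s/t)^2\,P_{t-s}\Big(Q_s+\frac{2w_s}s\Big)ds.$$

The range $t-s<T(s)$ contributes $O(\mathcal E)$, as in (22). Elsewhere apply (26) at time $s$. After substituting $s=zt$, its main term gives the leading part of (8), which we call $W_t$.

Put $\Theta(t)=\sup_{t_0/2\le s\le t}\|w_s\|_\infty/\epsilon(s)$, which is finite. Integrating the errors gives

$$\|w_t-W_t\|_\infty\le C(t_0)\,t^{-2}+C\,[1+\Theta(t)]\,t^{-\sigma/2}\epsilon(t).$$

The second constant does not depend on $t_0$, and $\|W_t\|_\infty\le C\epsilon(t)$. Choosing $t_0$ large therefore shows that $\Theta$ is bounded. This proves (8), and shows that $\zeta=O(t^{-\sigma/2}\epsilon)$.

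In particular, $w_t(1)=-G\,[1+O(t^{-\delta})]/(2\mu\sqrt t)$. Substituting in (25), and using $t^{-1/2}=[(k-1)a_0]^{1/2}\mu^{(k-1)/2}$ and (20), proves (6).

To obtain (7), write (6) as

$$\frac{d}{dt}\rho^{1-k}=(k-1)\Big[\sum_{j=0}^Ja_j\rho^j-b\mu^{(k-3)/2}\Big]+O(\epsilon t^{-\delta}).$$

Starting from (20), substitute and integrate repeatedly. Each round gains a factor $\mu$ until the stated error is reached. All retained powers on the right decay more slowly than $t^{-1/2}$, so no logarithm arises and the integration constant is negligible.

The virial terms produce the $c_j$. The term in $b$ is proportional to $t^{\nu-1/2}$, and adds

$$\frac{\nu}{\nu+1/2}\cdot\frac b{a_0}\,\mu^{(k-1)/2}=\frac{k(k-1)G}{2(k+1)\sqrt t}$$

to the density. This completes the proof of the theorem. ∎

Three comments relate the result to earlier work.

Firstly, (2) is the part of (6) that is linear in $q$, to the order retained. The rate $\ell_0$ is $O(q)$, and each encounter in Lemma 2 costs another factor $q$. Without encounters, the coefficients (4) are those of the Bernoulli average of $\ell_0$. Hence

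$$a_0=2qk+O(q^2),\qquad a_1=-qk+O(q^2),\qquad a_j=O(q^2)\quad(2\le j\le J),$$

while $b\asymp q^{3/2}$. Equation (5) identifies the fitted constant of [3], and shows that $R\le1/(1+q)$.

Secondly, the expected monotonicity of (3) fails. For $k=4$ and every $q$,

$$R_{\rm eff}(t)=R\Big[1-\frac{3G}{\mu\sqrt t}\,\big(1+o(1)\big)\Big].$$

Since $R_{\rm eff}(0)=1>R$, the rate falls below its limit and returns from below, like $t^{-1/6}$. The same undershoot occurs for $k=5$ and small $q$, because $b/a_0\asymp q^{1/2}$ dominates $a_1/a_0+1/2=O(q)$.

This slow approach matters in data fits. With the value $R=0.13$ tabulated in [3] for $k=4$ and $q=1$, the second term of (7) is still about 12% of the first at $t=10^6$.

Thirdly, the fluctuation term is the one-loop contribution of field theory [2,6,7]. In units of $(Dt)^{-1/2}$, with diffusion constant $D=1/2$, its amplitude is

$$\frac{k(k-1)G}{2\sqrt2\,(k+1)} .$$

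This equals $0.586$ for $k=4$ and $0.830$ for $k=5$. The values quoted in [7], for particles without a hard core, are $0.62$ and $1.60$. That calculation propagates the pair freely between reactions. In (26) the pair correlation is also damped at rate $2/t$, which changes the amplitude.

As a check, setting $k=3$ formally in our expression gives $9\sqrt{2\pi}/64$. This is the one-loop amplitude found by Vollmayr-Lee and Gildner [6].

In summary, for every $k\ge4$ the late-time kinetics of this model obeys a rate equation with $J+1$ virial terms and one explicit fluctuation term. It gives the density through order $t^{-1/2}$ and the leading pair correlation. The constants $\gamma$ and $a_j$ are defined by convergent few-particle problems and are not evaluated in closed form here. The error estimates are for fixed $k$, $q$ and $\rho_0$, and the marginal case $k=3$ is not covered.

## REFERENCES

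1. K. Kang, P. Meakin, J.H. Oh and S. Redner, J. Phys. A **17**, L665 (1984).
2. B.P. Lee, J. Phys. A **27**, 2633 (1994).
3. V. Privman and M.D. Grynberg, arXiv:cond-mat/9207015 (1992).
4. J. van den Berg and H. Kesten, Ann. Probab. **28**, 303 (2000).
5. D. Stephenson, Ann. Probab. **29**, 137 (2001).
6. B.P. Vollmayr-Lee and M.M. Gildner, arXiv:cond-mat/0602046 (2006).
7. J. Hofmann, arXiv:2106.00811 (2021).
8. A. De Masi and E. Presutti, *Mathematical Methods for Hydrodynamic Limits* (Springer, Berlin, 1991).
9. T.M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).
10. T. Delmotte, Rev. Mat. Iberoamericana **15**, 181 (1999).
11. C. Landim, arXiv:math/0505089 (2005).
12. J. Borcea, P. Brändén and T.M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).
13. T.M. Liggett, arXiv:0710.3606 (2007); A. Vandenberg-Rodes, arXiv:1002.4148 (2010). For a related use of the strong Rayleigh property to pass from pair to higher correlations, see J.P. Chen, arXiv:2609.10304 (2026).
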